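\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\newcommand{\A}{\mathcal A}
\newcommand{\x}{\mathbf x}
\newcommand{\w}{\mathbf w}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\bc}[1]{\mathsf b^{(#1)}}

\title{The $k$-binomial complexity of fixed points of\\ Parikh-collinear morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-binomial complexity of an infinite word counts its factors of each length, two factors being identified when every word of length at most $k$ occurs equally often in both as a subsequence.

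This function is bounded for fixed points of Parikh-collinear morphisms. Golafshan, Rigo and Whiteland computed it for the generalized Thue--Morse words. Describing the bounds for other morphisms is a problem raised by Lejeune, Leroy and Rigo.

We treat every Parikh-collinear morphism. If $\ell$ is its eigenvalue, the $k$-binomial complexity of a fixed point is $\ell$-automatic for all $k$. If the fixed point is aperiodic, all values at large lengths have exact order $\ell^{k/\rho}$, where $\rho\ge1$ is a computable rational number. Under two nondegeneracy conditions we obtain an exact formula for all lengths and all large $k$. These conditions hold for every binary Parikh-constant morphism with an aperiodic fixed point, and for the sum of base-$b$ digits modulo any divisor $m\ge 2$ of $b$. The generalized Thue--Morse formula is a special case.
\end{abstract}

\tableofcontents

\section{Introduction}

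The Thue--Morse word $\mathbf t_2=01101001\cdots$ solves a problem of Prouhet: among its first $2^j$ positions, those carrying $0$ and those carrying $1$ have the same power sums up to degree $j-1$. Similar regularities hold in the generalized Thue--Morse word $\mathbf t_m$, the fixed point starting with $0$ of the morphism $\sigma_m\colon a\mapsto a(a+1)\cdots(a+m-1)$ on $\Z/m\Z$. They arise because the images of the letters are anagrams of each other. We study what this property, and a weaker one, imply for the subwords of a fixed point.

Words are indexed from $0$. For an infinite word $\x=x_0x_1\cdots$, we put $\x_{[i,i')}=x_i\cdots x_{i'-1}$, and $\mathsf p(n)$ is the number of its factors of length $n$.

\begin{definition}[\cite{RS}]
Let $\binom uw$ be the number of occurrences of $w$ as a subsequence of $u$. We write $u\sim_kv$ if $\binom uw=\binom vw$ whenever $|w|\le k$. The \emph{$k$-binomial complexity} $\bc k(n)$ of $\x$ is the number of $\sim_k$-classes among its factors of length $n$.
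\end{definition}

\begin{definition}
Let $\Psi(w)=(|w|_a)_{a\in\A}$. A morphism $\sigma\colon\A^*\to\A^*$ is \emph{Parikh-collinear} if the vectors $\Psi(\sigma(a))$ lie on one line through the origin, and \emph{Parikh-constant} if they are equal. Its \emph{eigenvalue} is $\ell=\sum_a|\sigma(a)|_a$.
\end{definition}

Throughout, $\sigma$ is Parikh-collinear, possibly erasing, and prolongable on $a_0$. We put $\x=\sigma^\omega(a_0)$ and assume that every letter of $\A$ occurs in $\x$. Then $\ell\ge2$. If $\sigma$ is Parikh-constant, $\ell$ is the length of its images.

\subsection{Earlier results on binomial complexities of fixed points}

Rigo and Salimov \cite{RS} proved that each $\bc k$ is bounded when $\sigma$ is Parikh-constant. Rigo, Stipulanti and Whiteland extended this to Parikh-collinear morphisms \cite[Cor.~3.6]{RSW1}. They also settled the nature of the function for $k=1$.

\begin{theorem}[\cite{RSW3}]\label{thm:RSW}
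The abelian complexity $\bc1$ of $\x$ is $\ell$-automatic.
\end{theorem}

This function need not be ultimately periodic \cite{RSW2}. For a general automatic word, the abelian complexity need not even be a regular sequence \cite{ARRSS}.

Lejeune, Leroy and Rigo \cite{LLR} computed every $\bc k$ for $\mathbf t_2$. They left open a sharp description of the bounds for an arbitrary Parikh-constant morphism. L\"u, Chen, Wen and Wu \cite{LCWW} computed $\bc2$ for $\mathbf t_m$ and conjectured that $\bc k$ is ultimately periodic with period $m^k$. Golafshan, Rigo and Whiteland proved this.

\begin{theorem}[{\cite[Thm.~1.13]{GRW}}]\label{thm:GRW}
Let $\x=\mathbf t_m$, $k\ge2$ and $n\ge2m^k$. Write $n\bmod m^k=\nu m^{k-1}+\mu$ with $0\le\mu<m^{k-1}$. Then
\[
\bc k(n)=(m^{k-1}-1)(m^3-m^2+m)+\begin{cases}\bc1(m+\nu)&\text{if }\mu=0,\\ m&\text{otherwise.}\end{cases}
\]
\end{theorem}

They also handled the shorter lengths, using abelian Rauzy graphs. The two-dimensional Thue--Morse array has since been treated in \cite{GR}. We know of no comparable result for general Parikh-constant morphisms.

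\subsection{Main results}

The first two theorems apply to the whole class. One extends Theorem~\ref{thm:RSW} to every $k$, and the other determines the optimal bounds up to a factor independent of $k$.

\begin{theorem}\label{thm:auto}
For every $k\ge1$, the sequence $\bc k$ is $\ell$-automatic, and an automaton for it can be computed. If $\sigma$ is Parikh-constant and the set $\{(x_i,x_{i+n}):i\ge0\}$ is the same for all large $n$, then $\bc k$ is ultimately periodic with period $\ell^k$.
\end{theorem}

Let $\delta_j\in\mathbb N\cup\{\infty\}$ be the least length of a word $w$ such that $\binom{\sigma^j(u)}w\ne\binom{\sigma^j(v)}w$ for some $u,v$ with $|\sigma(u)|=|\sigma(v)|$. For a Parikh-constant morphism, it is enough to let $u,v$ be letters.

\begin{theorem}\label{thm:growth}
Let $\x$ be aperiodic. There is a computable rational number $\rho\ge1$, with denominator less than $\#\A$, such that $\delta_j=\rho j+O(1)$. There is a constant $C$ such that, for all $k\ge1$,
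\[
C^{-1}\ell^{k/\rho}\le\liminf_{n\to\infty}\bc k(n)\le\max_n\bc k(n)\le C\ell^{k/\rho}.
\]
Every rational number $\rho\ge1$ arises from some Parikh-constant morphism.
\end{theorem}

For the exact formula, let $\sigma$ be Parikh-constant with $\x$ aperiodic. The \emph{columns} of $\sigma$ are the maps $\pi_r\colon a\mapsto\sigma(a)_r$ for $0\le r<\ell$.

\begin{definition}
We call $\sigma$ \emph{nearly marked} if its first and last non-constant columns are bijective. We call $j\ge1$ a \emph{regular level} if the $\#\A$ vectors $\bigl(\binom{\sigma^j(a)}w\bigr)_{|w|=\delta_j}$, $a\in\A$, are affinely independent. We call $\sigma$ \emph{regular} if all large $j$ are regular levels.
\end{definition}

\begin{definition}
Write $u\approx_sv$ if $\sum_{i:u_i=a}i^r=\sum_{i:v_i=a}i^r$ for all letters $a$ and all $0\le r<s$. Thus $\approx_1$ is abelian equivalence. Let $\mathsf v_s(\nu)$ be the number of $\approx_s$-classes of factors of length $\nu$. Among factors of length $\nu+1$, let
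\begin{itemize}
\item $\mathsf e_s(\nu)$ count the triples (first letter, class, last letter),
\item $\mathsf y^L_s(\nu)$ count the pairs (first letter, class),
\item $\mathsf y^R_s(\nu)$ count the pairs (class, last letter).
\end{itemize}
Put $\mathsf y_s=\mathsf y_s^L+\mathsf y_s^R$. Let $\nu_s$ be the least length of two distinct $\approx_s$-equivalent factors.
\end{definition}

\begin{theorem}\label{thm:exact}
Let $\sigma$ be regular and nearly marked, and let $\beta$ be the number of columns outside the interval between its first and last non-constant columns. There is a computable $K$ such that the following holds for every $s\ge K$ and all large $j$. Put
\[
k=\delta_j+s-1,\qquad Q=\ell^j,\qquad B=1+\beta\,\frac{Q-1}{\ell-1}.
\]
The shortest distinct $k$-binomially equivalent factors have length $\nu_sQ-B+1$, so $\bc k(n)=\mathsf p(n)$ below that length. From that length on, if $n=\nu Q+\mu$ with $0\le\mu<Q$, then
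\begin{align*}
\bc k(n)={}&(Q-B-\mu)^+\,\mathsf e_s(\nu)+(\mu-B)^+\,\mathsf e_s(\nu+1)+\min\{\mu,Q-\mu,B,Q-B\}\,\mathsf y_s(\nu)\\
&+(B-\mu)^+\,\mathsf v_s(\nu)+(B+\mu-Q)^+\,\mathsf v_s(\nu+1),
\end{align*}
where $y^+=\max\{y,0\}$. The sequences $\mathsf v_s,\mathsf e_s,\mathsf y_s$ are effectively $\ell$-automatic. Moreover, $\rho$ is an integer and $\delta_{j+1}=\delta_j+\rho$ for large $j$, so $\rho$ consecutive values of $s$ cover all large $k$.
\end{theorem}

Thus finitely many automata describe all the functions $\bc k$ at once, beyond the range where they agree with $\mathsf p$. Let $(e_a)_{a\in\A}$ be the standard basis of $\Q^\A$. For $m\ge 2$ dividing $b$, let $\mathbf t_{b,m}$ be the sequence of sums of base-$b$ digits modulo $m$. It is fixed by the Parikh-constant morphism $a\mapsto a(a+1)\cdots(a+b-1)$.

\begin{proposition}\label{pro:families}
A Parikh-constant morphism with an aperiodic fixed point is regular in each of the following cases:
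\begin{itemize}
\item[(i)] $\#\A=2$;
\item[(ii)] $\A=\Z/p\Z$ with $p$ prime, and $\sigma$ commutes with $a\mapsto a+1$;
\item[(iii)] the vectors $\sum_rr\,e_{\sigma(a)_r}$, $a\in\A$, are affinely independent.
\end{itemize}
Case (iii) includes the morphism of $\mathbf t_{b,m}$. That morphism, and those in (i) and (ii), are nearly marked.
\end{proposition}

For $\mathbf t_m$, we show in Section~\ref{sec:examples} that Theorem~\ref{thm:exact} holds with $s=1$, $B=1$ and $j=k-1$ for all $k\ge2$. It then becomes \cite[Thm.~1.11 and Prop.~2.7]{GRW}. Inserting the values of $\mathsf v_1,\mathsf e_1,\mathsf y_1$ given there yields Theorem~\ref{thm:GRW}.

Our results have two limitations. The formula of Theorem~\ref{thm:exact} is not proved for all Parikh-constant morphisms, and Example~\ref{ex:nonregular} shows that the theorem is false without regularity. Also, the lower bound in Theorem~\ref{thm:growth} concerns lengths that are large in terms of $k$. Corollary~\ref{cor:uniform} gives the uniform estimate $\bc k(n)\asymp\min\{n,\ell^{k/\rho}\}$ for regular morphisms with a bijective column. We do not know whether it holds in general.

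\section{Main Steps of the Proofs}\label{sec:strategy}

The proofs in \cite{LLR,GRW} compute the coefficients of well-chosen subwords. We work with two generating series instead.

The first is the Magnus transform, which records all binomial coefficients. Up to a given degree, the transform of a factor is a power of a fixed series, corrected at both ends. This proves Theorem~\ref{thm:auto} (Section~\ref{sec:auto}).

The second is the generating polynomial of the positions of the letters, expanded at $z=1$. The morphism acts on it by a semilinear operator, whose least slope is $\rho$ (Section~\ref{sec:slope}). Each position of $\x$ has an associated Laurent series. Its coefficients become very large but change in comparatively small steps along $\x$, so they take many values. This gives the lower bound in Theorem~\ref{thm:growth} (Section~\ref{sec:bounds}).

For Theorem~\ref{thm:exact}, we round positions to block boundaries.

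\begin{definition}
Let $\sigma$ be Parikh-constant, and let $\pi_c$ be its first bijective column, assumed to exist. Column number $c_j=c(\ell^j-1)/(\ell-1)$ of $\sigma^j$ is the bijection $\pi_c^j$. Put
\[
q_j(i)=\Bigl\lceil\frac{i-c_j}{\ell^j}\Bigr\rceil,\qquad d_j(i)=\x_{[0,i)}^{-1}\,\x_{[0,\ell^jq_j(i))},
\]
where the product is taken in the free group on $\A$.
\end{definition}

The \emph{defect} $d_j(i)$ is a suffix of a $\sigma^j$-image of a letter, or the inverse of a prefix of one. Its signed length determines $i\bmod\ell^j$. We have
\begin{equation}\label{eq:fact}
\x_{[i,i+n)}=d_j(i)\,\sigma^j(u)\,d_j(i+n)^{-1},\qquad u=\x_{[q_j(i),q_j(i+n))}.
\end{equation}
We call $u$ the \emph{core} of this occurrence. Its length is $\lfloor n/\ell^j\rfloor$ or $\lceil n/\ell^j\rceil$. In the next two statements, $\x$ is aperiodic, $U=\x_{[i,i+n)}$ and $V=\x_{[i',i'+n)}$.

\begin{proposition}\label{pro:desub}
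If $\sigma$ has a bijective column, there are $K_1,K_2$ such that $d_1(i)=d_1(i')$ and $d_1(i+n)=d_1(i'+n)$ whenever either
\begin{itemize}
\item[(a)] $U\ne V$ and $U\approx_{K_1}V$, or
\item[(b)] $U=V$ and $n\ge K_2$.
\end{itemize}
\end{proposition}

Part (b) is ordinary recognizability. Part (a) says that boundedly many power sums already locate the blocks. We prove it in Section~\ref{sec:rec} by continuing series from $z=1$ to other roots of unity. The analytic lemma needed for this is proved in Section~\ref{sec:last}.

\begin{proposition}\label{pro:char}
Let $\sigma$ be regular with a bijective column. Let $j$ be a regular level, let $1\le s\le\delta_j$, and assume that $k=\delta_j+s-1$ is at least $K_1+\rho(j-1)$. Suppose that $U\ne V$ or $n\ge K_2\ell^{j-1}$. Then $U\sim_kV$ if and only if
\[
d_j(i)=d_j(i'),\qquad d_j(i+n)=d_j(i'+n),\qquad u\approx_sv,
\]
where $u,v$ are the cores.
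\end{proposition}

This extends \cite[Prop.~2.4]{GRW}. In Section~\ref{sec:char} we prove it and count the classes, by the method of \cite[Prop.~5.5]{RSW1} and \cite[Prop.~2.7]{GRW}.

\section{Preliminary Results}\label{sec:prelim}

Write $\Psi(\sigma(a))=\lambda_a\psi$, where the $\lambda_a$ are nonnegative integers with greatest common divisor $1$. Then $\lambda_{a_0}>0$, and all entries of $\psi$ are positive. Let $\kappa$ be the sum of these entries. The \emph{weight} of a word is $\|w\|=\sum_i\lambda_{w_i}$, and
\[
|\sigma(w)|=\kappa\|w\|,\qquad\|\sigma(w)\|=\ell\|w\|.
\]
Factors of $\x$ satisfy $\|w\|=(\ell/\kappa)|w|+O(1)$. Every nonempty word $\sigma^{j+1}(a)$ contains $\sigma^j(a_0)$, so $\x$ is uniformly recurrent. In the Parikh-constant case, weight is length.

\begin{lemma}[{\cite[Prop.~3.9]{RSW1}}]
If $u\sim_kv$ with $k\ge1$, then $\sigma(u)\sim_{k+1}\sigma(v)$.
\end{lemma}

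Since $\|u\|=\|v\|$ implies $\sigma(u)\sim_1\sigma(v)$, we get $\delta_j\ge j+1$. The sequence $(\delta_j)$ is nondecreasing.

The Magnus transform \cite[Ch.~6]{Lothaire} of a word of length $n$ is
\[
M(w)=(1+w_0)\cdots(1+w_{n-1})=\sum_u\binom wu\,u\ \in\ \Q\langle\langle\A\rangle\rangle .
\]
It extends to a homomorphism on the free group. Let $\ord$ denote the least degree in a noncommutative series. Then $u\sim_kv$ means $\ord(M(u)-M(v))>k$. For a series $g$ with constant term $1$ and $r\in\Q$, put $g^r=\sum_h\binom rh(g-1)^h$.

\begin{lemma}\label{lem:g}
There is a series $g$ with constant term $1$ such that $\ord\bigl(M(\sigma^j(w))-g^{\ell^j\|w\|}\bigr)\ge\delta_j$ for all $j$ and $w$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_{a_0}$ and $g_j=M(\sigma^j(a_0))^{1/(\ell^j\lambda)}$. The words $w^\lambda$ and $a_0^{\|w\|}$ have equal weight. Taking $\lambda$-th roots, we see that $M(\sigma^j(w))$ and $g_j^{\ell^j\|w\|}$ agree in degrees below $\delta_j$. For $w=\sigma(a_0)$, this shows that $g_{j+1}$ and $g_j$ agree in those degrees. Take $g=\lim g_j$.
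\end{proof}

Next, let $\K=\Q((t))$ and $z=1+t$. The valuation $\val$ of a vector in $\K^\A$ is the least valuation of its coordinates. We regard $\Q(z)$ as a subfield of $\K$. Define
\[
[w]=\sum_iz^{\|w_0\cdots w_{i-1}\|}e_{w_i},\qquad\Phi f=\sum_af_a(z^\ell)\,[\sigma(a)],\qquad\chi(f)=\sum_a(z^{\lambda_a}-1)f_a .
\]
The vector $[w]$ is an abelianized Fox derivative \cite{Fox}. The substitution $z\mapsto z^\ell$ preserves valuations and multiplies a leading term of degree $h$ by $\ell^h$. Directly from the definitions,
\[
[uv]=[u]+z^{\|u\|}[v],\qquad\Phi[w]=[\sigma(w)],\qquad\chi([w])=z^{\|w\|}-1,\qquad\chi(\Phi f)=\chi(f)(z^\ell).
\]
Hence $W=\ker\chi$ is a $\Phi$-stable subspace of dimension $\#\A-1$.

\begin{lemma}\label{lem:basic}
(i) If $u\sim_kv$, then $\val([u]-[v])\ge k$. (ii) If $f\in W$, then $\val\Phi f\ge\val f+1$.
\end{lemma}

\begin{proof}
Writing each $z^{\lambda_a}$ as $1+(z^{\lambda_a}-1)$ and expanding gives
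\[
[w]=\sum_{p\in\A^*,\,b\in\A}\binom w{pb}\prod_h(z^{\lambda_{p_h}}-1)\,e_b .
\]
The term indexed by $p$ has valuation at least $|p|$, which proves (i). The leading coefficient $f^0$ of $f\in W$ satisfies $\sum_a\lambda_af^0_a=0$. Hence $\sum_af^0_a\Psi(\sigma(a))=0$, which proves (ii).
\end{proof}

Part (i) is the known link between subwords and power sums \cite{KR}. In the Parikh-constant case, $u\approx_sv$ means $\val([u]-[v])\ge s$. So $\approx_s$ is a cancellative congruence, and distinct $\approx_s$-equivalent words have length greater than $s$.

\section{Automaticity of the Binomial Complexities}\label{sec:auto}

We use the B\"uchi--Bruy\`ere theorem \cite{Shallit}. It states that a relation on $\mathbb N$ defined by a first-order formula with addition and $\ell$-automatic sequences is recognized by a computable base-$\ell$ automaton.

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
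We start with Dekking's uniform presentation \cite{Dekking,RSW2}. Put
\[
\iota(a)=(a,0)(a,1)\cdots(a,|\sigma(a)|-1).
\]
The word $\iota(\sigma(a))$ has length $\ell|\sigma(a)|$. Cut it into blocks of length $\ell$ and send $(a,r)$ to block number $r$. This defines an $\ell$-uniform morphism fixing $\tilde\x=\iota(\x)$. So $\tilde\x$ and its coding $\x$ are $\ell$-automatic.

Fix $j\ge1$ with $\delta_j>k$, and discard all terms of degree greater than $k$. With $\gamma=g^{\ell/\kappa}$, Lemma~\ref{lem:g} reads $M(\sigma^j(w))=\gamma^{|\sigma^j(w)|}$. Write $\x_{[0,i)}=\sigma^j(\x_{[0,q)})\,p$, where $p$ is a proper prefix of $\sigma^j(x_q)$. Then
\[
G_i:=\gamma^{-i}M(\x_{[0,i)})=\gamma^{-|p|}M(p).
\]
The letter of $\tilde\x$ at position $\lfloor i/\ell^{j-1}\rfloor$ is $(x_q,r)$, where $|p|=r\ell^{j-1}+(i\bmod\ell^{j-1})$. Hence $G_i$ depends only on that letter and on $i\bmod\ell^{j-1}$, and $(G_i)$ is $\ell$-automatic. Moreover,
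\begin{equation}\label{eq:ends}
M(\x_{[i,i+n)})=G_i^{-1}\gamma^nG_{i+n}.
\end{equation}
We record a consequence for later use. With $C$ depending only on $\sigma$,
\begin{equation}\label{eq:upper}
\bc k(n)\le C\ell^j\qquad\text{for all $n$, whenever }\delta_j>k .
\end{equation}

The finite set $P(n)=\{(G_i,G_{i+n}):i\ge0\}$ is an $\ell$-automatic function of $n$, by the B\"uchi--Bruy\`ere theorem. The coefficients of $\gamma^n$ are polynomials in $n$. So two given pairs produce the same value in \eqref{eq:ends} either for all $n$ or for a computable finite set of $n$. Beyond a computable threshold, $\bc k(n)$ is therefore a computable function of $P(n)$. This proves the first assertion.

If $\sigma$ is Parikh-constant, take $j=k$. Then $G_i$ depends only on $i\bmod\ell^k$ and $x_{\lfloor i/\ell^k\rfloor}$. Under the stated hypothesis, $P(n)$ depends only on $n\bmod\ell^k$ for large $n$.
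\end{proof}

For Parikh-constant $\sigma$, the relation $u\approx_sv$ is the vanishing of some linear forms in the terms of degree at most $s$ of $M(u)-M(v)$. The same argument therefore shows that $\x_{[i,i+n)}\approx_s\x_{[i',i'+n)}$ is first-order definable. Adding first and last letters to the pairs, it also shows that $\mathsf v_s,\mathsf e_s,\mathsf y_s$ are effectively $\ell$-automatic.

\begin{corollary}
Let $\sigma$ be Parikh-constant with all columns bijective, and suppose that all two-letter words occur in $\x$. Then $\bc k$ is ultimately periodic with period $\ell^k$. This applies to $\mathbf t_{b,m}$ whenever $m\mid b$.
\end{corollary}

\begin{proof}
Let $n\ge2$. For $i\equiv-1\pmod\ell$, the pairs $(x_i,x_{i+n})$ are the images of the pairs at distance $\lceil n/\ell\rceil<n$ under two fixed bijections. By induction, all pairs occur at every positive distance.

The factors of $\mathbf t_{b,m}$ are closed under $a\mapsto a+1$. If the base-$b$ expansion of $i$ ends with exactly $h$ digits $b-1$, then $x_{i+1}-x_i=1+h$. So all two-letter words occur.
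\end{proof}

\section{How Fast Iterated Images Become Equivalent}\label{sec:slope}

The next lemma is a form of the Newton polygon argument for $q$-difference equations; see \cite{Sauloy}.

\begin{lemma}\label{lem:slope}
Let $0\ne f\in W$, and let $r\ge1$ be least such that $\Phi^rf=\sum_{i<r}\alpha_i\Phi^if$ with $\alpha_i\in\K$. Put
\[
\varrho=\rho(f)=\min_{i<r}\frac{\val\alpha_i}{r-i}.
\]
If $\varrho=\infty$, then $\Phi^rf=0$. Otherwise there is $C$ such that:
\begin{itemize}
\item[(i)] $\val\Phi^jf\ge\varrho j-C$ for all $j$;
\item[(ii)] for all $j$ in an infinite set with bounded gaps, some coordinate of $\Phi^jf$ has a term of degree at most $\varrho j+C$ whose coefficient has absolute value at least $C^{-j}\ell^{\varrho j^2/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $\Phi^j$ gives $\Phi^{j+r}f=\sum_i\alpha_i(z^{\ell^j})\Phi^{j+i}f$, and (i) follows by induction.

In what follows, the coefficient of a non-integral power of $t$ is zero. Let $\gamma_i$ be the coefficient of $t^{\varrho(r-i)}$ in $\alpha_i$, and let $i_0$ be least with $\gamma_{i_0}\ne0$. Choose a $\K$-linear form $\phi$ with $\phi(\Phi^{i_0}f)=1$ and $\phi(\Phi^if)=0$ for the other $i<r$. By induction, $\val\phi(\Phi^jf)\ge\varrho(j-i_0)$. Write the coefficient of $t^{\varrho(j-i_0)}$ in $\phi(\Phi^jf)$ as $\ell^{\varrho j^2/2}\xi_j$. The recurrence gives
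\[
\xi_{j+r}=\sum_{i=i_0}^{r-1}\gamma_i\,\ell^{\varrho(i^2-r^2)/2}\,\xi_{j+i}\qquad(j\ge0).
\]
This recurrence has constant coefficients. It can be run backwards down to index $i_0$, and $\xi_{i_0}\ne0$. So there is $C$ such that, for large $j$, one of $\xi_j,\dots,\xi_{j+r-1}$ has absolute value at least $C^{-j}$.

By (i), $\ell^{\varrho j^2/2}\xi_j$ is a linear combination of the coefficients of $\Phi^jf$ in degrees $\varrho j+O(1)$. The number of terms and the multipliers are bounded independently of $j$. This gives (ii).
\end{proof}

In particular, $\rho(f)=\liminf_j(\val\Phi^jf)/j$, and this is at least $1$ by Lemma~\ref{lem:basic}. The vectors
\[
f_b=[a_0b]-[ba_0]=(1-z^{\lambda_b})e_{a_0}-(1-z^{\lambda_{a_0}})e_b\qquad(b\ne a_0)
\]
form a basis of $W$. We define $\rho=\min_b\rho(f_b)$. It is computable by linear algebra over $\Q(z)$. When finite, it has denominator at most $\dim W$.

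Suppose $\rho=\infty$. Then, for some $j$, $[\sigma^j(a_0b)]=[\sigma^j(ba_0)]$ for all $b$. The vector $[w]$ determines $\sigma(w)$, so all the words $\sigma^{j+1}(b)$ commute with $\sigma^{j+1}(a_0)$. Hence $\x$ is periodic.

In this section and the next, we assume only that $\rho<\infty$. The lower bound in Theorem~\ref{thm:growth} will then show that this is equivalent to aperiodicity. Expanding in the basis $(f_b)$ gives a constant $C_0$ with
\begin{equation}\label{eq:contract}
\val\Phi^jf\ge\val f+\rho j-C_0\qquad(f\in W,\ j\ge0).
\end{equation}
By the same argument, $\rho$ is the minimum of $\rho(f)$ over any spanning set of $W$.

We now relate $\Phi$ to the Magnus transform. Let $Z$ be the operator $X\mapsto gXg^{-1}$ on $\Q\langle\langle\A\rangle\rangle$. Since $Z-1$ raises the order, we may substitute $Z^{\ell^j}$ for $z$ in any element of $\Q[[t]]$. Put
\[
X_j(w)=M(\sigma^j(w))\,g^{-\ell^j\|w\|}-1,\qquad L_j(f)=\sum_af_a(Z^{\ell^j})\,X_j(a)\quad(f\in\Q[[t]]^\A).
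\]
Lemma~\ref{lem:g} gives $\ord X_j(w)\ge\delta_j$, and so $\ord L_j(f)\ge\delta_j+\val f$. Expanding the identity
\[
1+X_j(uv)=(1+X_j(u))\bigl(1+Z^{\ell^j\|u\|}X_j(v)\bigr)
\]
letter by letter yields
\begin{equation}\label{eq:linear}
\ord\bigl(X_j(w)-L_j([w])\bigr)\ge2\delta_j .
\end{equation}
Since $X_{j+1}(a)=X_j(\sigma(a))$, it follows that
\begin{equation}\label{eq:step}
\ord\bigl(L_{j+1}(f)-L_j(\Phi f)\bigr)\ge2\delta_j+\val f .
\end{equation}

\begin{proposition}\label{pro:delta}
We have $\delta_j=\rho j+O(1)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:basic}(i) gives $\delta_j\le1+\val\Phi^jf_b$. The upper bound follows from Lemma~\ref{lem:slope}(ii) and the monotonicity of $(\delta_j)$.

Fix $j_0$ with $\delta_{j_0}\ge C_0+\rho$. We show by induction that $\delta_j\ge\delta_{j_0}+\rho(j-j_0)-C_0$ for $j\ge j_0$. Choose $u,v$ of equal weight attaining $\delta_j$, and put $f=[u]-[v]\in W$. By \eqref{eq:linear}, $\ord L_j(f)=\delta_j$. On the other hand,
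\[
L_j(f)=L_{j_0}(\Phi^{j-j_0}f)+\sum_{i=j_0}^{j-1}(L_{i+1}-L_i\Phi)(\Phi^{j-1-i}f).
\]
The first term has order at least $\delta_{j_0}+\rho(j-j_0)-C_0$, by \eqref{eq:contract}. By \eqref{eq:step}, term $i$ of the sum has order at least $2\delta_i+\rho(j-1-i)-C_0$. Bound one copy of $\delta_i$ from below by $C_0+\rho$, and the other by the induction hypothesis. This gives the same lower bound as for the first term.
\end{proof}

\section{Counting Classes up to a Constant Factor}\label{sec:bounds}

The upper bound in Theorem~\ref{thm:growth} follows from \eqref{eq:upper} and Proposition~\ref{pro:delta}. For the lower bound, we attach a Laurent series to each position. Here $C$ denotes constants depending only on $\sigma$.

Let $f=e_{a_0}/(1-z^{\lambda_{a_0}})$. Then $\chi(f)=-1$, and $\Phi f-f\in W$ has valuation at least $-1$. By Lemma~\ref{lem:basic}(ii), $\Phi^jf$ converges to some $F_0$ with $\Phi F_0=F_0$ and $\chi(F_0)=-1$. Its polar part is that of $\Phi f$, namely $-\psi/(\ell t)$. Define $F_i$ by
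\[
F_0=[\x_{[0,i)}]+z^{\|\x_{[0,i)}\|}F_i .
\]
All the $F_i$ have the same polar part, and their differences lie in $W$. For $U=\x_{[i,i+n)}$ we have
\begin{equation}\label{eq:F}
[U]=F_i-z^{\|U\|}F_{i+n}.
\end{equation}
If $\x_{[0,i)}=\sigma^j(\x_{[0,q)})\,p$, applying $\Phi^j$ to the definition of $F_q$ gives
\begin{equation}\label{eq:self}
F_i=z^{-\|p\|}\bigl(\Phi^jF_q-[p]\bigr).
\end{equation}

Let $N_s$ be the number of values of $F_i$ modulo $t^s$, so that $N_0=1$. In \eqref{eq:self} we may take for $p$ a proper prefix of some $\sigma^j(a)$, and there are at most $C\ell^j$ of these. By \eqref{eq:contract}, the value of $F_q$ modulo $t^s$ determines $\Phi^jF_q$ in degrees below $s+\rho j-C_0$. Therefore every $N_s$ is finite, and
\begin{equation}\label{eq:sub}
N_{s'}\,\ell^{-s'/\rho}\le C\,N_s\,\ell^{-s/\rho}\qquad(s'\ge s\ge0).
\end{equation}

\begin{lemma}\label{lem:many}
We have $N_s\ge C^{-1}\ell^{s/\rho}$ for all $s\ge0$.
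\end{lemma}

\begin{proof}
Let $F_{i,s}\in\Q^\A$ be the coefficient of $t^s$ in $F_i$. Let $H_s$ be the largest absolute value of an entry of some $F_{i,h}$ with $h<s$. From $F_i=e_{x_i}+z^{\lambda_{x_i}}F_{i+1}$ we get, uniformly in $i$ and $s\ge1$,
\[
F_{i,s}-F_{i+1,s}=O(H_s),\qquad F_{i,s+1}-F_{i+1,s+1}=\lambda_{x_i}F_{i+1,s}+O(H_s).
\]
As $i$ varies, $F_{i,s}$ takes at most $N_{s+1}$ values. By the first relation, any two of them differ by $O(N_{s+1}H_s)$.

Now average the second relation over $i<I$ and let $I\to\infty$. The left side tends to $0$, because $F_{i,s+1}$ is bounded in $i$. The mean of $\lambda_{x_i}$ tends to $\ell/\kappa>0$. So some convex combination of the $F_{i,s}$ is $O(H_s)$. Hence $H_{s+1}\le CN_{s+1}H_s$, and
\begin{equation}\label{eq:product}
H_S\le C^S\prod_{s=1}^SN_s .
\end{equation}

By \eqref{eq:F}, the $F_i$ span $\K^\A$, so the differences $F_i-F_0$ span $W$. One of them, say $f$, has $\rho(f)=\rho$. By \eqref{eq:self}, each $\Phi^jf$ is again of the form $F_{i'}-F_0$. Lemma~\ref{lem:slope}(ii) thus gives $H_S\ge C^{-S}\ell^{S^2/(2\rho)}$ for infinitely many $S$. For these $S$, \eqref{eq:product} yields
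\[
\prod_{s=1}^S\bigl(N_s\,\ell^{-s/\rho}\bigr)\ge C^{-S}.
\]
Fix $s_0$. By \eqref{eq:sub}, every factor with $s\ge s_0$ is at most $CN_{s_0}\ell^{-s_0/\rho}$. Take $S$-th roots and let $S\to\infty$. This bounds $N_{s_0}\ell^{-s_0/\rho}$ from below by a positive constant independent of $s_0$.
\end{proof}

\begin{lemma}\label{lem:twoends}
For every $s\ge0$ there is $n_s$ with the following property. Let $U=\x_{[i,i+n)}$ and $V=\x_{[i',i'+n)}$ have equal weight, with $n\ge n_s$ and $\val([U]-[V])>s$. Then $F_i\equiv F_{i'}$ and $F_{i+n}\equiv F_{i'+n}$ modulo $t^s$.
\end{lemma}

\begin{proof}
Put $D=F_i-F_{i'}$ and $D'=F_{i+n}-F_{i'+n}$. By \eqref{eq:F}, $D\equiv z^{\|U\|}D'$ modulo $t^{s+1}$. If the conclusion fails, $D$ and $D'$ have the same valuation $h<s$. Their coefficients then satisfy $D_{h+1}-D'_{h+1}=\|U\|\,D'_h$, with $D'_h\ne0$. These coefficients range over a finite set. So $\|U\|$ is bounded in terms of $s$, and hence so is $n$.
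\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:growth}]
For $n\ge n_{k-1}$, Lemmas~\ref{lem:basic}(i) and~\ref{lem:twoends} show that the $\sim_k$-class of $\x_{[i,i+n)}$ determines $F_i$ modulo $t^{k-1}$. So $\bc k(n)\ge N_{k-1}$, and Lemma~\ref{lem:many} applies.

It remains to realize a given rational number $(r_1+\dots+r_d)/d$, with integers $r_i\ge1$. Let $\A=\{0,\dots,d\}$. Put $i^+=i+1$ for $1\le i<d$, and $d^+=1$. Let $T_i$ be the prefix of length $2^{r_i}$ of $\mathbf t_2$, with $1$ renamed $i^+$. Set $\sigma(0)=T_1\cdots T_d$, and obtain $\sigma(i)$ from it by exchanging the two letters inside $T_i$. This morphism is Parikh-constant. Up to a power of $z$,
\[
\Phi(e_0-e_i)=\prod_{h<r_i}(1-z^{2^h})\,(e_0-e_{i^+}).
\]
Hence $\rho=(r_1+\dots+r_d)/d$.
\end{proof}

\section{Recognizability from Power Sums}\label{sec:rec}

In this section and the next, $\sigma$ is Parikh-constant and $\x$ is aperiodic. Maps on letters act linearly on $\K^\A$. For a periodic infinite word $\w$, the series $[\w]=\sum_iz^ie_{w_i}$ is rational, and we expand it at $z=1$. Then $\Phi[\w]=[\sigma(\w)]$ and $\chi([\w])=-1$.

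For $h\ge0$ and $0\le r<\ell^h$, define the decimation operator $\Lambda_{h,r}$ on $\Q(z)$ by
\begin{equation}\label{eq:dec}
z^r(\Lambda_{h,r}R)(z^{\ell^h})=\ell^{-h}\sum_{\zeta^{\ell^h}=1}\zeta^{-r}R(\zeta z).
\end{equation}
It sends $[\w]$ to the series of the word $(w_{r+\ell^hn})_{n\ge0}$. Put $\Pi_j=\prod_{i<j}(z^{\ell^i}-1)$.

\begin{lemma}\label{lem:continuation}
Let $R_j\in\Q(z)$ satisfy $R_{j+1}-R_j\in\dfrac{\Pi_j}{z^{\ell^{j+1}}-1}\,\Z[z,z^{-1}]$ for all $j\ge0$. If $R_j\to0$ in $\K$, then $\Lambda_{h,r}R_j\to0$ in $\K$ for all $h$ and $r$.
\end{lemma}

The proof is in Section~\ref{sec:last}. Let $\pi_{h,r}$ be column $r$ of $\sigma^h$, and put
\[
F^{(h)}_i=\pi_{h,\,i\bmod\ell^h}\,F_{\lfloor i/\ell^h\rfloor}.
\]
Below, positions run through sequences whose index is suppressed, and limits are taken in $\K^\A$.

\begin{lemma}\label{lem:decimate}
After passing to a subsequence, the following hold for all $h$ and all $0\le r<\ell^h$.
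\begin{itemize}
\item[(i)] If $F_i-F_{i'}\to0$, then $F^{(h)}_{i+r}-F^{(h)}_{i'+r}\to0$.
\item[(ii)] If $F_i\to R\in\Q(z)^\A$, then $F^{(h)}_{i+r}\to\Lambda_{h,r}R$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $i$ and $j$, put $q=\lfloor i/\ell^j\rfloor$. Let $\w_{i,j}$ be the periodic word $\sigma^j(x_q)^\omega$ with its prefix $p$ of length $i\bmod\ell^j$ removed. It begins with $x_i$. For every $j'\ge0$, the word $\w_{i,j+j'}$ is $\sigma^j(\w_{q,j'})$ with $p$ removed, so
\begin{equation}\label{eq:approx}
[\w_{i,j+j'}]=z^{-|p|}\bigl(\Phi^j[\w_{q,j'}]-[p]\bigr).
\end{equation}
We need three facts.

First, $F_q-[\w_{q,0}]$ lies in $W$ and has valuation at least $-1$. Comparing \eqref{eq:self} with \eqref{eq:approx} gives
\begin{equation}\label{eq:close}
\val\bigl(F_i-[\w_{i,j}]\bigr)\ge j-1 .
\end{equation}

Second, $[\w_{q,1}]-[\w_{q,0}]=f/(z^\ell-1)$ with $f\in W\cap\Z[z]^\A$. By Lemma~\ref{lem:basic}(ii), $\Phi$ maps $W\cap\Z[z]^\A$ into $z-1$ times itself. So $\Pi_j$ divides $\Phi^jf$. By \eqref{eq:approx}, each coordinate of the sequence $([\w_{i,j}])_j$ satisfies the divisibility hypothesis of Lemma~\ref{lem:continuation}.

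Third, let $j\ge h$ and now put $q=\lfloor i/\ell^h\rfloor$. The word $\w_{i,j}$ is $\sigma^h(\w_{q,j-h})$ with its first $i\bmod\ell^h$ letters removed. Its decimation at $r$ is therefore the image, under $\pi_{h,(i+r)\bmod\ell^h}$, of $\w_{q,j-h}$ or of its shift. The shift occurs exactly when $\lfloor(i+r)/\ell^h\rfloor=q+1$. Since $F_{q+1}=z^{-1}(F_q-e_{x_q})$, inequality \eqref{eq:close} gives, in both cases,
\begin{equation}\label{eq:close2}
\val\bigl(F^{(h)}_{i+r}-\Lambda_{h,r}[\w_{i,j}]\bigr)\ge j-h-1 .
\end{equation}

For each $j$ there are finitely many words $\w_{i,j}$. By diagonal extraction, we may assume that $[\w_{i,j}]$ and $[\w_{i',j}]$ are eventually constant along the sequence, with values $R_j$ and $R'_j$. By \eqref{eq:close}, $R_j-R'_j\to0$ in case (i), and $R_j-R\to0$ in case (ii). Apply Lemma~\ref{lem:continuation} to each coordinate, and then \eqref{eq:close2}.
\end{proof}

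\begin{lemma}\label{lem:rigid}
If $\sigma$ has a bijective column, there is $K_0$ such that $F_i\equiv F_{i'}\pmod{t^{K_0}}$ implies $d_1(i)=d_1(i')$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs with $F_i-F_{i'}\to0$ along which $d_1(i)$ and $d_1(i')$ are constant and different. We pass to subsequences freely. Put $q=q_1(i)$ and $q'=q_1(i')$. The numbers $r=\ell q+c-i$ and $r'=\ell q'+c-i'$ are constant and lie in $[0,\ell)$.

\emph{Case 1: $r=r'$.} Lemma~\ref{lem:decimate}(i) with $h=1$ gives $\pi_c(F_q-F_{q'})\to0$. So $F_q-F_{q'}\to0$, and hence $F_{\ell q}-F_{\ell q'}\to0$. By \eqref{eq:F}, the word between positions $i$ and $\ell q$ equals the word between $i'$ and $\ell q'$. This contradicts $d_1(i)\ne d_1(i')$.

\emph{Case 2: $r\ne r'$.} Say $\Delta=r'-r>0$, so that $i\equiv i'+\Delta\pmod\ell$. Comparing polar parts in Lemma~\ref{lem:decimate}(i) gives $\pi_{y+\Delta}\psi=\pi_y\psi$ for all $y$ modulo $\ell$. A column $\pi$ is bijective exactly when $\pi\psi$ has no zero entry. So the set of bijective columns is invariant under translation by $\Delta$ modulo $\ell$. Since $c$ is its least element, we have $c<\Delta$ and $c+\Delta<\ell$.

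Lemma~\ref{lem:decimate}(i), applied at $r$ and at $r'$, now gives
\[
\pi_cF_q-\pi_{c-\Delta+\ell}F_{q'-1}\to0,\qquad\pi_{c+\Delta}F_q-\pi_cF_{q'}\to0 ,
\]
and all these columns are bijective. We have $F_{q'-1}=e_{x_{q'-1}}+zF_{q'}$, and we may take $x_{q'-1}$ constant. Eliminating $F_{q'}$, we obtain a letter $b$ and a permutation $\tau$ of $\A$ with $(1-z\tau)F_q\to e_b$. Thus $F_q\to[\w]$, where $\w=b\,\tau(b)\,\tau^2(b)\cdots$ is periodic.

Fix $h\ge1$. We may take $q\bmod\ell^h$ constant. Then $q+y=\ell^hq''+c_h$ for a constant $y\in[0,\ell^h)$. Lemma~\ref{lem:decimate}(ii) gives $\pi_c^hF_{q''}\to\Lambda_{h,y}[\w]$. So $F_{q''}\to[\w']$ for a periodic word $\w'$, and $F_{\ell^hq''}\to[\sigma^h(\w')]$. We may also take the word between positions $q$ and $\ell^hq''$ constant. By \eqref{eq:F},
\[
[\w]-z^{y-c_h}[\sigma^h(\w')]
\]
is a vector of Laurent polynomials. Expanding at $z=0$, we see that $\w$ and $\sigma^h(\w')$ have a common infinite suffix. So $\w$ contains $\sigma^{h-1}(a_0)$. As $h$ is arbitrary, $\x$ is periodic, a contradiction.
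\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:desub}]
Take $K_1=K_2=\max\{K_0+1,n_{K_0}\}$. In both cases, $n\ge n_{K_0}$ and $\val([U]-[V])>K_0$. Apply Lemma~\ref{lem:twoends}, and then Lemma~\ref{lem:rigid} at each end.
\end{proof}

For given $K_1$ and $K_2$, the conclusion of Proposition~\ref{pro:desub} is a first-order sentence, by Section~\ref{sec:auto}. Valid constants can therefore be found by search.

\section{Characterizing and Counting Binomial Equivalence Classes}\label{sec:char}

\subsection{Regular morphisms}

Let $W_0=\{f\in\Q^\A:\sum_af_a=0\}$. For $j\ge1$ and $f\in W_0$, let $\theta_j(f)$ be the part of degree $\delta_j$ of $\sum_af_aM(\sigma^j(a))$. The map $\theta_j$ is nonzero, and it is injective exactly when $j$ is a regular level. Let $g_1$ be the part of degree $1$ of $g$, which is nonzero, and put $\ad X=g_1X-Xg_1$.

Let $f\in W$ have valuation $h\ge0$ and leading coefficient $f^0\in W_0$. The operator $Z^{\ell^j}-1$ acts on lowest terms as $\ell^j\ad$. Hence
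\begin{equation}\label{eq:leading}
L_j(f)=\ell^{jh}\ad^h\theta_j(f^0)+\text{terms of degree greater than }\delta_j+h .
\end{equation}

\begin{lemma}\label{lem:transfer}
If $\theta_j(f^0)\ne0$, then $\ad^h\theta_j(f^0)\ne0$ for all $h$. Consequently, if $j$ is a regular level, $|u|=|v|$ and $1\le s\le\delta_j$, then
\[
\sigma^j(u)\sim_{\delta_j+s-1}\sigma^j(v)\iff u\approx_sv .
\]
\end{lemma}

\begin{proof}
After a linear change of variables, $g_1$ is a letter. So a homogeneous polynomial killed by $\ad$ is a multiple of a power of $g_1$. Such a multiple, if nonzero, remains nonzero when the letters are made to commute. But $\theta_j(f^0)$ then vanishes, because the words $\sigma^j(a)$ are anagrams, and so does every commutator. This proves the first claim.

At a regular level, \eqref{eq:leading} therefore gives $\ord L_j([u]-[v])=\delta_j+\val([u]-[v])$. Since $\delta_j+s\le2\delta_j$, the equivalence follows from \eqref{eq:linear}.
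\end{proof}

Let $\rho_1=\min_{f\in W_0}\val\Phi f$, and let $T\colon W_0\to W_0$ send $f$ to the coefficient of $t^{\rho_1}$ in $\Phi f$. Suppose that $j$ is a regular level with $\delta_j>\rho_1$. We have
\[
L_{j+1}(e_a-e_b)=\bigl(M(\sigma^{j+1}(a))-M(\sigma^{j+1}(b))\bigr)g^{-\ell^{j+1}}.
\]
Since $T\ne0$, relations \eqref{eq:step} and \eqref{eq:leading} and Lemma~\ref{lem:transfer} give
\begin{equation}\label{eq:theta}
\delta_{j+1}=\delta_j+\rho_1,\qquad\theta_{j+1}=\ell^{j\rho_1}\ad^{\rho_1}\theta_jT .
\end{equation}
Thus $j+1$ is a regular level if and only if $T$ is injective. For regular $\sigma$, it follows that $T$ is injective, that $\rho=\rho_1$, and that
\begin{equation}\label{eq:exactval}
\val\Phi f=\val f+\rho\qquad(f\in W).
\end{equation}
Moreover, $\delta_j-\rho j$ is constant from the first regular level with $\delta_j>\rho$ onwards.

\begin{proof}[Proof of Proposition~\ref{pro:families}]
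In case (i), $W_0$ is a line and $\theta_j\ne0$. In case (ii), $\ker\theta_j$ is a proper subspace of $W_0$ invariant under $a\mapsto a+1$. It is zero, because the $p$-th cyclotomic polynomial is irreducible over $\Q$.

In case (iii), $\rho_1=1$ and $T$ is injective. Since $\sum_{r:w_r=b}r=\sum_a\binom w{ab}$, we have $\delta_1=2$, and level $1$ is regular. By \eqref{eq:theta}, all levels are regular and $\delta_j=j+1$.

For $\mathbf t_{b,m}$, let $\tau e_a=e_{a+1}$. Then $(1-z\tau)[\sigma(a)]=(1-z^b)e_a$. So the coefficient of $t$ in $\Phi$ on $W_0$ is the invertible map $-b(1-\tau)^{-1}$. This is condition (iii), and it gives $\rho=1$, hence aperiodicity.

Finally, in cases (i) and (ii), and for $\mathbf t_{b,m}$, every non-constant column is bijective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:char}]
If the defects agree, then \eqref{eq:fact} and Lemma~\ref{lem:transfer} show that $U\sim_kV$ is equivalent to $u\approx_sv$. It remains to show that $U\sim_kV$ forces the defects to agree. We use the identities
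\[
q_{h+1}(i)=q_1(q_h(i)),\qquad d_{h+1}(i)=d_h(i)\,\sigma^h\bigl(d_1(q_h(i))\bigr).
\]

Let $U\ne V$. Then $U\approx_kV$ by Lemma~\ref{lem:basic}(i), and Proposition~\ref{pro:desub}(a) shows that the defects agree at level $1$. If $u_1,v_1$ are the cores at that level, then $[U]-[V]$ is a power of $z$ times $\Phi([u_1]-[v_1])$. So $u_1\ne v_1$, and $u_1\approx_{k-\rho}v_1$ by \eqref{eq:exactval}. Since $k-\rho(j-1)\ge K_1$, this step can be made $j$ times.

Let $U=V$ and $n\ge K_2\ell^{j-1}$. By Proposition~\ref{pro:desub}(b), the defects agree at level $1$. The cores are equal, since $\sigma$ is injective, and they have length at least $\lfloor n/\ell\rfloor$. Again the step can be made $j$ times.
\end{proof}

Choose $K\ge\max\{1,K_2\}$ with $K\ge K_1+1-\rho-(\delta_j-\rho j)$ for large $j$. Such a $K$ is computable. For $s\ge K$ and $j$ large, Proposition~\ref{pro:char} applies.

\begin{corollary}\label{cor:uniform}
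If $\sigma$ is regular and has a bijective column, then $\bc k(n)$ lies between two positive constant multiples of $\min\{n,\ell^{k/\rho}\}$, for all $k,n\ge1$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:growth} and the linear factor complexity of automatic words. For the lower bound, we may assume that $k$ is large. Write $k=\delta_j+s-1$ with $K\le s<K+\rho$, so that $j=k/\rho+O(1)$.

If $n\le s\ell^j$, the cores have length at most $s$. Then equivalent factors are equal, and $\bc k(n)=\mathsf p(n)>n$. Otherwise, the class of a factor determines its position modulo $\ell^j$, so $\bc k(n)\ge\ell^j$.
\end{proof}

\subsection{The exact count}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
As $\sigma$ is nearly marked, the words $\sigma^j(a)$ share a prefix of length $c_j$ and a suffix of length $B-1-c_j$. The column just after this prefix and the column just before this suffix are bijective. Put
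\[
\alpha(i)=Qq_j(i)+c_j-i\in[0,Q).
\]
If $\alpha(i)<B$, then $d_j(i)$ is determined by $\alpha(i)$. If $\alpha(i)\ge B$, then knowing $d_j(i)$ is the same as knowing $\alpha(i)$ and the letter $x_{q_j(i)-1}$. For a factor of length $n$ with core $u$, we have
\[
n=Q|u|+\alpha(i)-\alpha(i+n).
\]

Take two distinct $k$-binomially equivalent factors. Their cores are distinct and $\approx_s$-equivalent. If $\alpha(i+n)<B$, then $n\ge\nu_sQ-B+1$. Otherwise the cores end with the same letter, so $|u|\ge\nu_s+1$ and $n>\nu_sQ$. To attain the bound, apply $\sigma^j$ to a shortest pair for $\approx_s$, and remove the common prefix and suffix described above.

Now let $n=\nu Q+\mu\ge\nu_sQ-B+1$. Since $\nu_s>s\ge K_2$, we have $n\ge K_2\ell^{j-1}$ and $\nu\ge1$. By Proposition~\ref{pro:char}, we may count the classes separately for each value $\alpha=\alpha(i)$. Here $\alpha(i+n)=(\alpha-\mu)\bmod Q$. The core has length $\nu$ if $\alpha\ge\mu$, and $\nu+1$ otherwise. For each $\alpha$, the index $q_j(i)$ takes all positive values. So, by recurrence of $\x$, every factor of the relevant length contributes.

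A class consists of the $\approx_s$-class of the core, together with the letter before the core if $\alpha\ge B$, and the last letter of the core if $\alpha(i+n)\ge B$. Since $\approx_s$ is a cancellative congruence, we obtain the following counts.
\[
\begin{array}{l|c|l|l}
\text{range of }\alpha&|u|&\text{letters recorded}&\text{classes}\\\hline
\mu\le\alpha<B&\nu&\text{none}&\mathsf v_s(\nu)\\
\max\{\mu,B\}\le\alpha<\min\{B+\mu,Q\}&\nu&\text{left}&\mathsf y^L_s(\nu)\\
B+\mu\le\alpha<Q&\nu&\text{both}&\mathsf e_s(\nu)\\
0\le\alpha<B+\mu-Q&\nu+1&\text{none}&\mathsf v_s(\nu+1)\\
(B+\mu-Q)^+\le\alpha<\min\{B,\mu\}&\nu+1&\text{right}&\mathsf y^R_s(\nu)\\
B\le\alpha<\mu&\nu+1&\text{both}&\mathsf e_s(\nu+1)
\end{array}
\]
The second and fifth ranges each contain $\min\{\mu,Q-\mu,B,Q-B\}$ values. Summing gives the formula. The remaining assertions were proved in Section~\ref{sec:auto} and after \eqref{eq:theta}.
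\end{proof}

\section{Generalized Thue--Morse Words and a Counterexample}\label{sec:examples}

\begin{proposition}
Suppose that the images of $\sigma$ are the $m$ cyclic shifts of $01\cdots(m-1)$, assigned to the letters in any order, as for $\sigma_m$. Then Proposition~\ref{pro:desub} holds with $K_1=2$ and $K_2=2m$. Theorem~\ref{thm:exact} holds with $s=1$, $B=1$ and $j=k-1$, for every $k\ge2$.
\end{proposition}

\begin{proof}
All columns are bijective, and Proposition~\ref{pro:families}(iii) applies. So $c=0$, $\rho=1$, $\delta_j=j+1$, and all levels are regular.

A factor $ab$ with $b\ne a+1$ locates a block boundary. Since $\x$ contains no factor $aaa$, a factor of length at least $2m$ without such a pair occurs only as an image $\sigma(aa)$. Each block is determined by its first letter, so $K_2=2m$ is valid.

Now let $U\ne V$ and $U\approx_2V$. Remove their longest common prefix and suffix, and keep the notation $U=\x_{[i,i+n)}$, $V=\x_{[i',i'+n)}$. It suffices to show that these two occurrences begin and end at block boundaries. The original defects are then determined by the removed prefix and suffix.

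Let $b_h$ be the first letter of the block containing position $i+h$, and let $\tau e_a=e_{a+1}$. Then
\[
(1-z\tau)[U]=e_{U_0}+\sum_{h=1}^{n-1}z^h(e_{b_h}-e_{b_{h-1}})-z^ne_{U_{n-1}+1}.
\]
Put $I_U=e_{U_0}-e_{b_0}$, $J_U=e_{b_{n-1}}-e_{U_{n-1}+1}$ and $\Sigma_U=\sum_{h<n}e_{b_h}$. At $z=1$, the right side has value $I_U+J_U$ and derivative $nJ_U-\Sigma_U$. Hence
\[
I_U+J_U=I_V+J_V,\qquad n(J_U-J_V)=\Sigma_U-\Sigma_V .
\]
The last vector has $1$-norm at most $2n$. If $J_U\ne J_V$, this forces $J_U-J_V=e_a-e_b$, $\Sigma_U=ne_a$ and $\Sigma_V=ne_b$ for some letters $a\ne b$. Then $U_{n-1}=V_{n-1}$, which is excluded.

So $J_U=J_V$ and $I_U=I_V$. A nonzero $I_U$ determines $U_0$, and a nonzero $J_U$ determines $U_{n-1}$. Hence all four vectors vanish, which says that both occurrences begin and end at block boundaries. Thus $K_1=2$ is valid.

Proposition~\ref{pro:char} now applies with $s=1$ and $j=k-1$. Since $\nu_1Q\ge2m^j=K_2m^{j-1}$, the proof of Theorem~\ref{thm:exact} applies as well.
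\end{proof}

\begin{example}\label{ex:nonregular}
Regularity cannot be removed from Theorem~\ref{thm:exact}. Consider
\[
\sigma(0)=0110\,222\,0110,\qquad\sigma(1)=1001\,222\,1001,\qquad\sigma(2)=22\,00001111\,2 .
\]
This morphism is Parikh-constant with $\ell=11$, and its first and last columns are bijective. For $f\in W$, the coordinate of $\Phi f$ indexed by $2$ is
\[
f_2(z^{11})\,(1+z+z^{10}-z^4-z^5-z^6).
\]
The last factor has a simple zero at $1$, so $\rho=1$. The conclusion of Theorem~\ref{thm:exact} would make the shortest distinct $k$-binomially equivalent factors have length of order $11^k$.

However, for $X=M(\sigma^j(0))$ and $Y=M(\sigma^j(1))$, we have
\[
XYYX-YXXY=\bigl[[X-Y,Y],YX\bigr],
\]
where the brackets denote commutators. Each commutator raises the order. By induction, $\sigma^j(0)\sim_{2j}\sigma^j(1)$. So there are distinct $k$-binomially equivalent factors of length $11^{\lceil k/2\rceil}$.
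\end{example}

\section{Proof of Lemma~\ref{lem:continuation}}\label{sec:last}

The statement, and the passage between roots of unity whose ratio has prime-power order, are modelled on Habiro's injectivity theorem for cyclotomic completions \cite{Habiro}. Our series have poles, so we give a direct proof.

\begin{proof}
Let $\zeta$ be a root of unity whose order divides a power of $\ell$. The order of vanishing of $R_{j+1}-R_j$ at $\zeta$ tends to infinity. So $(R_j)$ converges to a formal Laurent series $R_\zeta\in\overline\Q((z-\zeta))$. We are given $R_1=0$, where the index denotes the root of unity $1$. By \eqref{eq:dec}, it suffices to prove that all these limits vanish.

Each such $\zeta$ is a product of roots of unity of prime-power order, for primes dividing $\ell$. So it suffices to prove the following: if $p\mid\ell$ is prime, $\eta\ne1$ has $p$-power order, and $R_\zeta=0$, then $R_{\zeta\eta}=0$.

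Embed $\overline\Q$ in $\mathbb C_p$, with absolute value $|\cdot|$. The closed disc
\[
\mathcal D=\{z:|z-\zeta|\le|\eta-1|\}
\]
has radius less than $1$ and contains $\zeta$ and $\zeta\eta$. On it, $|z|=1$. For $|y-1|<1$ we have
\[
\frac{y^\ell-1}{y-1}=\ell+(y-1)P(y)\qquad\text{with }P\in\Z[y].
\]
Apply this repeatedly, starting from $y=z/\zeta$. Since $|\ell|<1$, we find that $z^{\ell^j}\to1$ uniformly on $\mathcal D$. Choose $h$ with $|z^{\ell^h}-1|<|\ell|$ on $\mathcal D$. The same identity shows that, for $j\ge h$, the polynomial $(z^{\ell^j}-1)/(z^{\ell^h}-1)$ has constant absolute value $|\ell|^{j-h}$ on $\mathcal D$.

Hence, for $j\ge h$, the function $(z^{\ell^h}-1)(R_{j+1}-R_j)$ has no pole in $\mathcal D$. It is bounded there by
\[
|\ell|^{\binom{j-h}2-(j+1-h)},
\]
which tends to $0$. Let $D(z)$ be $z^{\ell^h}-1$ times a denominator of the term of index $h$ of the sequence. For $j\ge h$, the functions $DR_j$ have no pole in $\mathcal D$, and they converge uniformly there.

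We use two standard facts \cite[Ch.~6]{Robert}. A uniform limit of rational functions without poles in $\mathcal D$ is the sum, on all of $\mathcal D$, of its Taylor series at any point of $\mathcal D$. Taylor coefficients are continuous for the supremum norm.

The Taylor series of our limit at $\zeta$ and at $\zeta\eta$ are therefore $DR_\zeta$ and $DR_{\zeta\eta}$. The first is zero, so the limit vanishes on $\mathcal D$, and the second is zero too.
\end{proof}

\end{document}
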